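\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A Short Proof of Arithmetic Regularity\\ for Sets of Bounded VC Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alon, Fox, and Zhao proved that a set of VC dimension at most $d$ in a finite
abelian group $G$ of bounded exponent agrees, outside $\epsilon\abs{G}$
elements, with a union of cosets of a subgroup of index at most
$\epsilon^{-d-o(1)}$. We give a short proof that needs only the Sauer--Shelah
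lemma and Parseval's identity. For groups of exponent at most $r$, it yields
index $O_r(\epsilon^{-1}\log(1/\epsilon))^d$.

The same method gives a short proof of their polynomial removal lemma for
bi-induced bipartite patterns.
\end{abstract}

\section{Introduction} \label{sec:intro}

The partition in Szemer\'edi's regularity lemma \cite{Sz} can require a
tower-type number of parts \cite{Gow}. For graphs of bounded VC dimension,
polynomially many parts are enough, as shown by Alon, Fischer, and Newman
\cite{AFN} and by Lov\'asz and Szegedy \cite{LS}. There is a similar contrast in
finite abelian groups. Green's arithmetic regularity lemma \cite{Green} has
tower-type bounds, while Terry and Wolf \cite{TW} found that stable subsets of
$\FF_p^n$ admit far more economical approximations by cosets. Alon, Fox, and Zhao
\cite{AFZ} then obtained polynomial bounds for all sets of bounded VC dimension
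in abelian groups of bounded exponent. This note gives a simpler proof of their
theorem.

A set system $\mathcal S$ \emph{shatters} a set $Y$ if each subset of $Y$ has the
form $T\cap Y$ with $T\in\mathcal S$. Its \emph{VC dimension} is the maximum size
of a set that it shatters. For a subset $A$ of a finite abelian group $G$, the
\emph{VC dimension of $A$} means that of $\{A+x : x\in G\}$. We write $\Delta$
for symmetric difference and $\log$ for the natural logarithm.

\begin{theorem}[Regularity lemma] \label{thm:reg}
Let $r\ge2$ and $d\ge1$ be integers, and let $0<\epsilon<1$. Suppose that $A$ is
a set of VC dimension at most $d$ in a finite abelian group $G$ of exponent at
most $r$. Then there are a subgroup $H$ with
\[
[G:H]\le\Bigl(\frac{7r^2}{\epsilon}\log\frac{r^2}{\epsilon}\Bigr)^d
\]
and a union $S$ of $H$-cosets such that $\abs{A\Delta S}\le\epsilon\abs{G}$.
\end{theorem}

For fixed $r$ and $d$ the index is at most $\epsilon^{-d-o(1)}$, which is the
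assertion of \cite[Theorem~1.1]{AFZ}. The $o(1)$ obtained there is of order
$(\log(1/\epsilon))^{-1/5}$. Here it is of order
$\log\log(1/\epsilon)/\log(1/\epsilon)$.

The argument in \cite{AFZ} begins with Haussler's packing lemma \cite{H}, which
gives a dense set of elements that almost preserve $A$. A pigeonhole argument
finds an iterated sumset of this set with small doubling. A subgroup is then
extracted either by the Bogolyubov--Ruzsa lemma \cite{San}, or by Ruzsa's version
of Freiman's theorem \cite{Ruz} followed by Kneser's theorem. The extensions to
nonabelian groups by Conant \cite{Con} and by Conant and Terry \cite{CT} follow
this plan, using structure theorems for approximate groups. Sisask \cite{Sis}
treated all finite abelian groups, with Bohr sets in place of subgroups, by
almost-periodicity and Chang's lemma. Conant, Pillay, and Terry \cite{CPT} treated
all finite groups by model theory.

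Our proof uses no packing lemma and no theorem about sumsets. It estimates a
single number in two ways: the probability that two random translates of $A$ agree
at $m$ random points. By the Sauer--Shelah lemma, this probability is at least of
order $m^{-d}$. By Parseval's identity, it is at most the expected density of the
common kernel of $m$ suitably chosen random characters. If no subgroup of small
index approximates $A$, then this kernel shrinks too quickly for both bounds to
hold. The details are in Section~\ref{sec:reg}.

Each of the two estimates has precedents. The first is a form of Dudley's sampling
argument for packing numbers \cite{Dud}; it is known that such an argument can
replace Haussler's lemma at the cost of an $o(1)$ in the exponent (see
\cite[Remark~2.6]{CT}). The second uses \emph{Fourier sampling}. Growing a
subspace by drawing characters from the Fourier spectrum is a familiar device in
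quantum algorithms \cite{Sim,ACLPW}. The closest instance we know is Chen's test
for Fourier dimension \cite{Chen}, in which each sample enlarges the current span
with probability $\Omega(\epsilon)$. As far as we know, the comparison of the two
estimates is new. The last step, rounding $A$ to a union of cosets, is taken from
\cite{AFZ}.

The method also proves the second main result of \cite{AFZ}. Let $F$ be a
bipartite graph with parts $U$ and $V$. A map $\phi\colon V(F)\to G$
\emph{bi-induces $F$ in $A$} if the pairs $(u,v)\in U\times V$ with
$\phi(u)+\phi(v)\in A$ are exactly the edges of $F$. Such a map is a
\emph{bi-induced copy} if its restrictions to $U$ and to $V$ are injective. The
set $A$ is \emph{$\epsilon$-far from bi-induced-$F$-free} if there is a bi-induced
copy of $F$ in every $A'\subseteq G$ with $\abs{A\Delta A'}\le\epsilon\abs{G}$.

\begin{theorem}[Removal lemma] \label{thm:removal}
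Let $G$ be a finite abelian group of exponent at most $r$, let $F$ be a bipartite
graph on $n$ vertices, and let $0<\epsilon<1/2$. If $A\subseteq G$ is
$\epsilon$-far from bi-induced-$F$-free, then at least an
$\epsilon^{O(n^3)}$-fraction of all maps $V(F)\to G$ bi-induce $F$ in $A$. The
implied constant depends only on $r$.
\end{theorem}

We prove Theorem~\ref{thm:removal} in Sections~\ref{sec:robust}
and~\ref{sec:removal}. Neither section is needed for Theorem~\ref{thm:reg}.

\section{Regularity lemma} \label{sec:reg}

From now on, $G$ is a finite abelian group of exponent at most $r$, where
$r\ge2$, and $A\subseteq G$. Define
\[
\rho(x)=\frac{\abs{A\Delta(A+x)}}{\abs{G}}
=\PP_{y\in G}\bigl(1_A(x+y)\ne1_A(y)\bigr).
\]
We will look for a subgroup on which $\rho$ has average at most $\epsilon$.

The only fact that we need about VC dimension is the following classical
one.\footnote{For completeness, here is the standard proof, due to Pajor. We claim
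that a set system shatters at least as many sets as it has members. This is clear
if it has at most one member. Otherwise, split it into two nonempty parts
according to membership of a suitable point $a$. A set shattered by either part
omits $a$ and is shattered by the whole system. If it is shattered by both parts,
then its union with $\{a\}$ is also shattered by the whole system. The claim
follows by induction. Finally,
$(d/m)^d\sum_{i\le d}\binom mi\le(1+d/m)^m\le e^d$.}

\begin{lemma}[Sauer--Shelah lemma \cite{Sau,She,VC}] \label{lem:ss}
Let $m\ge d\ge1$. A system of subsets of $[m]=\{1,\dots,m\}$ with VC dimension at
most $d$ has at most $\sum_{i\le d}\binom mi\le(em/d)^d$ members.
\end{lemma}

Choose $y_1,\dots,y_m\in G$ independently and uniformly, and let the \emph{trace}
of $x\in G$ be
\[
T(x)=\{j\in[m]: x+y_j\in A\}.
\]
For fixed $x$ and $x'$, the two traces disagree at each $j$ independently with
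probability $\rho(x-x')$. So if $x,x'\in G$ are also independent and uniform, then
\begin{equation} \label{eq:collision}
\PP\bigl(T(x)=T(x')\bigr)=\EE_{x\in G}(1-\rho(x))^m.
\end{equation}
The next two lemmas bound this quantity from below and from above.

\begin{lemma} \label{lem:lower}
If $A$ has VC dimension at most $d$ and $m\ge d\ge1$, then
\[
\EE_{x\in G}(1-\rho(x))^m\ge(em/d)^{-d}.
\]
\end{lemma}

\begin{proof}
Fix $y_1,\dots,y_m$. If the traces shatter $J\subseteq[m]$, then the points $y_j$
with $j\in J$ are distinct and are shattered by the translates $A-x$. Hence there
are at most $N=(em/d)^d$ different traces, by Lemma~\ref{lem:ss}. By the
Cauchy--Schwarz inequality, two independent samples from a distribution on at most
$N$ values coincide with probability at least $1/N$. Now average over
$y_1,\dots,y_m$ and use \eqref{eq:collision}.
\end{proof}

\begin{lemma} \label{lem:upper}
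Let $0<\epsilon<1$ and $M\ge1$. If $\EE_{x\in H}\,\rho(x)>\epsilon$ for every
subgroup $H$ of index at most $M$, then for every positive integer $m$,
\[
\EE_{x\in G}(1-\rho(x))^m\le\frac1M+e^{-4\epsilon m/r^2}.
\]
\end{lemma}

\begin{proof}
For each character $\gamma$ of $G$, put
$w_\gamma=\bigl|\EE_{y\in G}1_A(y)\overline{\gamma(y)}\bigr|^2$. Parseval's
identity gives
\[
\rho(x)=\sum_\gamma w_\gamma\abs{1-\gamma(x)}^2
\qquad\text{and}\qquad
\sum_{\gamma\ne1}w_\gamma=\operatorname{Var}(1_A)\le\frac14 .
\]
We may therefore define a random character $\chi$ that equals each $\gamma\ne1$
with probability $16w_\gamma/r^2$, and is trivial otherwise. Every value
$\gamma(x)\ne1$ is a root of unity of order at most $r$, and so satisfies
$4/r\le2\sin(\pi/r)\le\abs{1-\gamma(x)}\le2$. Comparing term by term, we get
\begin{equation} \label{eq:compare}
\frac{4}{r^2}\,\rho(x)\le\PP\bigl(\chi(x)\ne1\bigr)\le\rho(x)
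\qquad\text{for all }x\in G.
\end{equation}

Take independent copies $\chi_1,\dots,\chi_m$ of $\chi$, and set $H_0=G$ and
$H_j=H_{j-1}\cap\ker\chi_j$. The right inequality in \eqref{eq:compare} gives
$\PP(x\in H_m)\ge(1-\rho(x))^m$, so
\[
\EE_{x\in G}(1-\rho(x))^m\le\EE\,\frac{\abs{H_m}}{\abs{G}}.
\]
The left inequality and the hypothesis show that, whenever $H_{j-1}$ has index at
most $M$,
\[
\EE\bigl[\,\abs{H_j}\bigm|\chi_1,\dots,\chi_{j-1}\bigr]
=\sum_{x\in H_{j-1}}\PP\bigl(\chi(x)=1\bigr)
\le\Bigl(1-\frac{4\epsilon}{r^2}\Bigr)\abs{H_{j-1}}.
\]
Let $Z_j=\abs{H_j}/\abs{G}$ if $H_j$ has index at most $M$, and let $Z_j=0$
otherwise. Then $Z_0=1$, and $Z_{j-1}=0$ implies $Z_j=0$, so
$\EE Z_j\le(1-4\epsilon/r^2)\,\EE Z_{j-1}$. Thus
$\EE Z_m\le e^{-4\epsilon m/r^2}$. Since $\abs{H_m}/\abs{G}\le1/M+Z_m$, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Put $L=r^2/\epsilon>4$ and $t=\lceil L\log L\rceil\le\frac54L\log L$. Take $m=dt$
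and $M=2(et)^d$, so that $M\le(7L\log L)^d<L^{4d}$. Lemma~\ref{lem:lower} gives
\[
\EE_{x\in G}(1-\rho(x))^m\ge\frac2M>\frac1M+L^{-4d}
\ge\frac1M+e^{-4\epsilon m/r^2}.
\]
By Lemma~\ref{lem:upper}, some subgroup $H$ of index at most $M$ has
$\EE_{x\in H}\,\rho(x)\le\epsilon$.

Let $S$ be the union of the $H$-cosets in which $A$ has density at least $1/2$.
Consider a coset in which $A$ has density $\alpha$. If $y$ is uniform in this
coset and $x$ is independent and uniform in $H$, then $1_A(x+y)\ne1_A(y)$ with
probability $2\alpha(1-\alpha)$. This is at least $\min\{\alpha,1-\alpha\}$, the
density of $A\Delta S$ in the coset. Averaging over the cosets gives
$\abs{A\Delta S}/\abs{G}\le\EE_{x\in H}\,\rho(x)\le\epsilon$.
\end{proof}

This completes the proof. We remark that if one wants only the bound
$\epsilon^{-d-o(1)}$, then even characters can be avoided. Lemma~\ref{lem:upper}
can be replaced by the following greedy argument, which adapts the covering
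arguments of Ruzsa \cite{Ruz} and Chang \cite{Cha}.

Let $N=(em/d)^d$, $\delta=\log(2N)/m$, and $B=\{x:\rho(x)\le\delta\}$, so that
$0\in B=-B$. Write $2B=B+B$ and $3B=B+B+B$. Lemma~\ref{lem:lower} gives
$\abs{B}/\abs{G}\ge1/N-e^{-\delta m}=1/(2N)$. Choose a longest sequence
$x_1,\dots,x_k\in3B$, possibly empty, such that the subgroup $K$ it generates
satisfies $\abs{B+K}\ge2^k\abs{B}$. Necessarily $k\le\log_2(2N)$. If some
$x\in3B$ lay outside $2B+K$, then $B+K$ and $B+K+x$ would be disjoint, and we
could append $x$ to the sequence. Hence $3B\subseteq2B+K$. The set $H=2B+K$ is
therefore closed under adding elements of $B$ and of $K$, so it is a subgroup. It
contains $B$, so its index is at most $2N$. Each element of $H$ is a sum of at
most $2+3rk$ elements of $B$, and $\rho$ is subadditive, so on $H$ we have
$\rho\le(2+3rk)\delta=O_{r,d}((\log m)^2/m)$. For small $\epsilon$, take
$m=\lceil\epsilon^{-1}\log^3(1/\epsilon)\rceil$ and define $S$ as before.

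\section{A strengthened regularity lemma} \label{sec:robust}

For the removal lemma we need to handle sets that have few copies of $F$ but may
have large VC dimension. This is the role of \cite[Proposition~3.1]{AFZ}, and we
prove a statement of the same kind. Lemma~\ref{lem:upper} makes no assumption on
VC dimension, so only Lemma~\ref{lem:lower} has to be replaced.

Let $F$ have parts $U$ and $V$ and $n\ge1$ vertices, and let $p$ be the fraction
of maps $V(F)\to G$ that bi-induce $F$ in $A$. In this section and the next,
implied constants depend only on $r$.

\begin{proposition} \label{prop:robust}
For every $0<\delta<1/2$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $p\ge\delta^{O(n^2)}$;
\item[(b)] some subgroup $H$ of index at most $\delta^{-O(n)}$ has
$\EE_{x\in H}\,\rho(x)\le\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $L=r^2/\delta$, $t=\lceil L^2\rceil$, $m=nt$, and $k=(3t)^n$. Note that
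$m\le k\le\delta^{-O(n)}$. Choose $x_1,\dots,x_k,y_1,\dots,y_m\in G$
independently and uniformly, and form the traces
$T(x_1),\dots,T(x_k)\subseteq[m]$. Each pair of injections $U\to[k]$ and
$V\to[m]$ determines a uniformly random map $V(F)\to G$, which sends $U$ to the
corresponding $x_i$ and $V$ to the corresponding $y_j$. There are at most $k^n$
such pairs.

Suppose that the $k$ traces are distinct. Since $k>(em/n)^n$, they shatter a set
of $n$ indices by Lemma~\ref{lem:ss}. Identify $V$ with a subset of these
indices. Every subset of $V$ then equals $T(x_i)\cap V$ for at least
$2^{\abs{U}}\ge\abs{U}$ values of $i$. We can thus assign distinct indices $i$ to
the vertices $u\in U$ so that $T(x_i)\cap V$ is the neighborhood of $u$. The
resulting map bi-induces $F$.

So either one of our maps bi-induces $F$ or two traces coincide. By
\eqref{eq:collision} and the union bound,
\[
1\le k^np+\binom k2\,\EE_{x\in G}(1-\rho(x))^m.
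\]
If $k^np\ge1/2$, then (a) holds. Otherwise $\EE_{x\in G}(1-\rho(x))^m>1/k^2$.
Since $e^L>3L$, we also have
\[
e^{4\delta m/r^2}\ge e^{4nL}>(72L^4)^n\ge(18t^2)^n\ge2k^2.
\]
Now Lemma~\ref{lem:upper} with $M=2k^2$ gives (b).
\end{proof}

\section{Removal lemma} \label{sec:removal}

We keep the outline of \cite[Section~4]{AFZ}, applying regularity at two scales.
The first application lets us replace $A$ by a nearby set that is determined by
the values of $1_A$ on a random coset of a small subgroup. The second lets us
perturb a copy of $F$ in that set to obtain many copies in $A$.

In \cite{AFZ}, the small subgroup is a complement of the first regularizing
subgroup. Complements always exist in vector spaces, but they can fail to exist in
other groups, such as $\ZZ/4\ZZ$. The next lemma provides a substitute.

\begin{lemma} \label{lem:lift}
If $H$ is a subgroup of $G$ of index $h$, then there is a homomorphism
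$\pi\colon G\to G$ such that $\abs{\pi(G)}\le h^{O(1)}$ and $\pi(x)\in x+H$ for
all $x\in G$.
\end{lemma}

\begin{proof}
For $1\le s\le r$, let $G_s=\{x\in G:sx=0\}$. The image of $G_s$ in $G/H$ is
generated by at most $\log_2h$ elements. Lifting them, we obtain a subgroup $K_s$
of $G_s$ with the same image and with $\abs{K_s}\le r^{\log_2h}$. Write $G$ as a
direct sum of cyclic groups $\langle g_i\rangle$. If $g_i$ has order $s$, choose
$\pi(g_i)\in K_s\cap(g_i+H)$. Since $s\pi(g_i)=0$, these choices extend to a
homomorphism, and it satisfies $\pi(x)\in x+H$ for all $x$. Its image lies in
$K_1+\dots+K_r$, which has at most $h^{r\log_2r}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Apply Proposition~\ref{prop:robust} with parameter $\epsilon/2$. In case (a) we
are done, so let $H_1$ be the subgroup from (b). Take $\pi$ from
Lemma~\ref{lem:lift} for $H_1$, and put $K=\pi(G)$. Then $K+H_1=G$ and
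$\abs{K}\le\epsilon^{-O(n)}$. Apply the proposition again, with
$\delta=1/(4n^2\abs{K})\ge\epsilon^{O(n)}$. Case (a) gives
$p\ge\epsilon^{O(n^3)}$, so we may assume that there is a subgroup $H_2$ of index
$h_2\le\epsilon^{-O(n^2)}$ with $\EE_{x\in H_2}\,\rho(x)\le\delta$.

Choose $z\in H_1$, and $b_w\in H_2$ for each $w\in V(F)$, all independently and
uniformly. Let
\[
A_z=\{x\in G: z+\pi(x)\in A\}.
\]
For each $x$, the element $z+\pi(x)$ is uniform in $x+H_1$. Hence
$\EE\abs{A\Delta A_z}=\abs{G}\,\EE_{x\in H_1}\,\rho(x)\le\epsilon\abs{G}/2$. By
Markov's inequality, with probability at least $1/2$ we have
\begin{equation} \label{eq:close}
\abs{A\Delta A_z}\le\epsilon\abs{G}.
\end{equation}
Next, fix $(u,v)\in U\times V$. If $y$ is uniform in $K$, then $z+y$ is uniform in
$G$, and $b_u+b_v$ is independent of it and uniform in $H_2$. So the expected
number of $y\in K$ with $1_A(z+y+b_u+b_v)\ne1_A(z+y)$ is at most
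$\delta\abs{K}=1/(4n^2)$. Summing over $(u,v)$, we find that with probability at
least $3/4$,
\begin{equation} \label{eq:stable}
1_A(z+y+b_u+b_v)=1_A(z+y)\qquad\text{for all }y\in K,\ u\in U,\ v\in V.
\end{equation}

For each map $a\colon V(F)\to K$, define $\phi_a\colon V(F)\to G$ by
\[
\phi_a(u)=z+a(u)+b_u\quad(u\in U),\qquad\phi_a(v)=a(v)+b_v\quad(v\in V).
\]
With probability at least $1/4$, both \eqref{eq:close} and \eqref{eq:stable} hold.
In that case the hypothesis gives a map $\psi$ that bi-induces $F$ in $A_z$. For
$a=\pi\circ\psi$ and $(u,v)\in U\times V$, we then have
\[
1_A\bigl(\phi_a(u)+\phi_a(v)\bigr)=1_A\bigl(z+a(u)+a(v)\bigr)
=1_{A_z}\bigl(\psi(u)+\psi(v)\bigr),
\]
so $\phi_a$ bi-induces $F$ in $A$.

On the other hand, for fixed $a$ and $z$, the map $\phi_a$ is uniform on a set of
$\abs{H_2}^n$ maps. It therefore bi-induces $F$ in $A$ with probability at most
$p\abs{G}^n/\abs{H_2}^n=ph_2^n$. A union bound over $a$ gives
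$1/4\le\abs{K}^nph_2^n$, and so $p\ge\epsilon^{O(n^3)}$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:reg} uses VC dimension only to count traces. It
gives index $\epsilon^{-d-o(1)}$ whenever the translates of $A$ have $O(m^d)$
traces on every $m$ points. Under this weaker hypothesis, the exponent $d$ cannot
be lowered. To see this, let $q\ge4d$ be a power of $2$, let $G=\FF_q^d$, and let
$A$ consist of the points with at least one zero coordinate. There are at most
$(m+1)^d$ traces on any $m$ points, and every $x\ne0$ has
$\rho(x)\ge q^{-1}(1-2/q)^{d-1}\ge1/(2q)$. If $\abs{A\Delta S}\le\epsilon\abs{G}$
for a union $S$ of $H$-cosets, then $\rho\le2\epsilon$ on $H$. For
$\epsilon=1/(5q)$ this forces $H=\{0\}$, which has index $(5\epsilon)^{-d}$.

We do not know whether the logarithm in Theorem~\ref{thm:reg} is needed.

\begin{question}
Does Theorem~\ref{thm:reg} hold with index $O_{r,d}(\epsilon^{-d})$?
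\end{question}

Our arguments rely on both commutativity and bounded exponent. They do not address
the conjectures in \cite[Section~5]{AFZ} on normal subgroups of polynomial index
and on removal in arbitrary finite groups.

\end{document}
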